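# A short proof of the local estimates for vectorial Rudin–Osher–Fatemi problems in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ minimize a one-dimensional, vector-valued Rudin–Osher–Fatemi functional with datum $h$ and a convex integrand $F$ of linear growth. We prove that $|D^su|\le|D^sh|$ as measures, and that $|Du|\le|Dh|$ if $F$ is positively 1-homogeneous. This contains the three main theorems of Grochulska and Łasica. It also removes their structural assumption on $F$ and gives constant 1 without differentiability or strict convexity. The proof uses one competitor and the second-derivative test, with no regularization.

## 1. Setting and result

Let $I=(a,b)$ be a bounded interval and let $F:\mathbb R^n\to[0,\infty)$ be convex and of linear growth:
$$c|p|-C\le F(p)\le C(1+|p|),\qquad c,C>0 .$$
The recession function $F^\infty(p)=\lim_{t\to\infty}F(tp)/t$ is finite, convex and positively 1-homogeneous. We write $|\cdot|$ for the Euclidean norm and for the corresponding variation of a vector measure.

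For $w\in BV(I,\mathbb R^n)$ with Lebesgue decomposition $Dw=w'\,dx+D^sw$, set
$$\mathcal F(w)=\int_I F(w')\,dx+\int_I F^\infty\Big(\frac{dD^sw}{d|D^sw|}\Big)\,d|D^sw|, \tag{1}$$
and set $\mathcal F=+\infty$ outside $BV$. This convex functional is the usual relaxation of $\int_I F(w')\,dx$ from $C^1$ maps [GS, Theorem 5].

Given $\lambda>0$ and $h\in L^2(I,\mathbb R^n)$, let $u\in BV(I,\mathbb R^n)$ be the unique minimizer of
$$\lambda\mathcal F(w)+\frac12\int_I|w-h|^2\,dx . \tag{2}$$
Throughout, $U\subset I$ is open and $h\in BV(U,\mathbb R^n)$. Inequalities between measures are meant on all Borel subsets of $U$.

### Previous results

For $n=1$ and $F=|\cdot|$, the estimate $|Du|\le|Dh|$ goes back to Briani, Chambolle, Novaga and Orlandi [BCNO] and to Bonforte and Figalli [BF]; see also Overgaard [O]. Giacomelli and Łasica [GiŁ] proved it for $F=|\cdot|$ and all $n$.

The most general results of this kind that I know are those of Grochulska and Łasica [GrŁ], which I quote from the September 2022 arXiv version. Let $\varphi$ be convex, positively 1-homogeneous and positive away from the origin. Let $c_\varphi^+$ and $c_\varphi^-$ be its maximum and minimum on the unit sphere.

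- **(A)** If $F=\varphi$, then $|Du|\le|Dh|$ [GrŁ, Theorem 1.1].
- **(B)** If $F=f\circ\varphi$ with $f$ convex, nondecreasing and of linear growth, then $|D^su|\le(c^+_\varphi/c^-_\varphi)^2\,|D^sh|$ [GrŁ, Theorem 1.2].
- **(C)** Suppose in addition that $f$ is strictly convex and differentiable with $f'(0)=0$, and that $\varphi$ is differentiable away from $0$ and strictly convex in the sense of Reshetnyak. Then $|D^su|\le|D^sh|$ [GrŁ, Theorem 1.3].

They leave open whether the conclusion of (C) can fail without the additional assumptions. For the jump part alone, Chambolle and Łasica [CŁ] have vectorial estimates in every dimension, building on Valkonen [V]. Those estimates do not cover the Cantor part.

### The theorem

Put $\mu=|Du|$ and write
$$Du=\nu\mu\quad\text{with } |\nu|=1,\qquad\qquad Dh=\theta\mu+\sigma\ \text{ on }U\quad\text{with }\sigma\perp\mu .$$

**Theorem.** *Let $F$ be any convex integrand of linear growth, and let $E\subset U$ be a Borel set. Assume that*

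*(i) $E$ has Lebesgue measure zero, or (ii) $F$ is positively 1-homogeneous.*

*Then*
$$\nu\cdot\theta\ge1\qquad\mu\text{-a.e. on }E. \tag{3}$$
*Consequently $|D^su|\le|D^sh|$ for every $F$, and $|Du|\le|Dh|$ if $F$ is positively 1-homogeneous.*

The last assertion is (A). The one before it gives (C), and also (B) because $c_\varphi^+\ge c_\varphi^-$.

### What is new

The main contribution is the proof, which treats (A), (B) and (C) at once. The proofs in [GrŁ], like the proof of the special case in [GiŁ], smooth both $F$ and $h$, derive localized integral estimates from the regularized Euler–Lagrange system, and pass through two $\Gamma$-limits. Statements (B) and (C) need a further limit in a truncation level. Statement (C) also uses a first-variation formula for functionals of measures and a compactification of $\mathbb R^n$. None of these steps occurs below.

The statement is also stronger. The singular estimate holds with constant 1 for every convex $F$ of linear growth, whether or not it has the form $f\circ\varphi$. This answers the question above. Moreover, (3) constrains the direction of $Du$ as well as its size.

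## 2. Proof

Write $B_s(x)=(x-s,x+s)$. Besides Jensen's inequality and Fubini's theorem, we use two textbook facts.

- **(T1)** If $g\in BV(U,\mathbb R^n)$ and $x\in U$, then $g(x+s)-g(x-s)=Dg(B_s(x))$ for almost every small $s>0$ [AFP, Theorem 3.28].
- **(T2)** Let $\mu$ be a positive and $m$ an $\mathbb R^n$-valued Radon measure on $U$. For $\mu$-a.e. $x$, we have $\mu(B_s(x))>0$ for all small $s>0$, and $m(B_s(x))/\mu(B_s(x))$ converges as $s\to0$ to the density at $x$ of the $\mu$-absolutely continuous part of $m$ [AFP, Theorem 2.22].

Set
$$g=u-h,\qquad z(x)=\int_a^x g(t)\,dt .$$
Then $z$ is continuous, and its second derivative on $U$ is the measure $Du-Dh$. We show that $\nu(x)\cdot z(\cdot)$ has a maximum at $x$, and then apply the second-derivative test.

### Step 1. For $\mu$-a.e. $x\in E$,
$$\nu(x)\cdot z(y)\le\nu(x)\cdot z(x)\qquad\text{for all }y\in I. \tag{4}$$

Fix a Borel set $A\subset E$ and a point $y\in I$ with $\mu(\{y\})=0$. We collect the part of $Du$ lying on $A$ into a single jump at $y$. That is, we add to $u$ the bounded $BV$ function
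$$\xi(t)=\int_A\big(\mathbf 1_{\{t<x\}}-\mathbf 1_{\{t<y\}}\big)\,\nu(x)\,d\mu(x),$$
so that
$$D(u+\xi)=\mathbf 1_{I\setminus A}\,Du+Du(A)\,\delta_y .$$

Removing $\mathbf 1_A\,Du$ from the derivative lowers (1) by exactly $\int_AF^\infty(\nu)\,d\mu$. In case (i) this is because $\mathbf 1_A\,Du$ is singular. In case (ii) it is because $F=F^\infty$, so that (1) reads $\mathcal F(w)=\int_IF^\infty(dDw/d|Dw|)\,d|Dw|$. Since $\mu(\{y\})=0$, the new jump costs exactly $F^\infty(Du(A))$. Hence
$$\mathcal F(u+\xi)-\mathcal F(u)=F^\infty\Big(\int_A\nu\,d\mu\Big)-\int_AF^\infty(\nu)\,d\mu\le0,$$
by Jensen's inequality and the homogeneity of $F^\infty$.

By convexity, $\mathcal F(u+\varepsilon\xi)\le\mathcal F(u)$ for $0<\varepsilon\le1$. Since $u$ minimizes (2), it follows that $\|g+\varepsilon\xi\|_{L^2}^2\ge\|g\|_{L^2}^2$. Expand the square, divide by $\varepsilon$ and let $\varepsilon\to0$. With Fubini's theorem this gives
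$$0\le\int_I g\cdot\xi\,dt=\int_A\nu(x)\cdot\big(z(x)-z(y)\big)\,d\mu(x).$$

As $A\subset E$ is arbitrary, the last integrand is nonnegative for $\mu$-a.e. $x\in E$. The measure $\mu$ has at most countably many atoms, so we may let $y$ run through a countable dense subset of $I$. Continuity of $z$ then gives (4).

### Step 2. The second-derivative test

By Step 1 and (T2), $\mu$-a.e. $x\in E$ satisfies both (4) and
$$\lim_{s\to0}\frac{\nu(x)\cdot Dg(B_s(x))}{\mu(B_s(x))}=\nu(x)\cdot\big(\nu(x)-\theta(x)\big)=1-\nu(x)\cdot\theta(x). \tag{5}$$
Fix such an $x$. For all small $r>0$, (4) and (T1) give
$$
\begin{aligned}
0&\ge\nu(x)\cdot\big(z(x+r)+z(x-r)-2z(x)\big)\\
&=\int_0^r\nu(x)\cdot\big(g(x+s)-g(x-s)\big)\,ds
=\int_0^r\nu(x)\cdot Dg(B_s(x))\,ds .
\end{aligned}
$$
If the limit (5) were positive, the last integrand would be positive for all small $s$, a contradiction. This proves (3).

### Conclusion

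By (3), $|\theta|\ge1$ holds $\mu$-a.e. on $E$. Since $|Dh|=|\theta|\mu+|\sigma|$,
$$|Du|(E)\le\int_E|\theta|\,d\mu\le|Dh|(E). \tag{6}$$
If $F$ is positively 1-homogeneous, (6) holds for every Borel set $E\subset U$, so $|Du|\le|Dh|$.

For general $F$, choose a Lebesgue-null Borel set $N$ on which $|D^su|$ is concentrated. For any Borel set $S\subset U$, apply (6) to $E=S\cap N$:
$$|D^su|(S)=|Du|(S\cap N)\le|Dh|(S\cap N)=|D^sh|(S\cap N)\le|D^sh|(S).\qquad\blacksquare$$

## 3. Complements

**The gradient flow.** The corollary for the flow [GrŁ, Corollary 1.4] follows by the same short argument as in [GiŁ, GrŁ].

**Corollary.** *Let $F$ be positively 1-homogeneous, and let $v$ be the $L^2$ gradient flow of $\mathcal F$ starting from $v_0\in L^2(I,\mathbb R^n)\cap BV(U,\mathbb R^n)$. Then $|Dv(t)|\le|Dv_0|$ on $U$ for every $t>0$.*

*Proof.* Let $R_\lambda h$ denote the minimizer of (2). The exponential formula [B, Corollaire 4.4] states that $v_k=(R_{t/k})^kv_0$ converges to $v(t)$ in $L^2$. Applying the Theorem $k$ times gives $|Dv_k|\le|Dv_0|$ on $U$. By lower semicontinuity of the variation, $|Dv(t)|(V)\le|Dv_0|(V)$ for every open $V\subset U$. Outer regularity extends this to Borel sets. $\blacksquare$

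**Jump and Cantor parts.** For $E=\{x\}$, inequality (3) reads
$$|u(x+)-u(x-)|^2\le\big(u(x+)-u(x-)\big)\cdot\big(h(x+)-h(x-)\big).$$
This is the one-dimensional case, with quadratic fidelity, of the jump inequality in [CŁ, Theorem 3.1]. Thus (3) extends that inequality to the whole singular part. Restricting $|D^su|\le|D^sh|$ to the complement of the countably many jumps of $u$ and $h$ gives $|D^cu|\le|D^ch|$ for the Cantor parts. In particular, for every $F$, the minimizer inherits membership in $W^{1,1}(U)$ or $SBV(U)$ from the datum.

**Sharpness.** Take $n=1$, $I=(-1,1)$ and $h=\operatorname{sign}x$.

- If $F=|\cdot|$ and $\lambda<1$, then $u=(1-\lambda)h$. So the constant 1 cannot be lowered.
- Let $\lambda=1$, and let $F(p)=p^2/2$ for $|p|\le1$ and $F(p)=|p|-1/2$ otherwise. The function
$$u(x)=\Big(1-\frac{\cosh(1-|x|)}{\cosh1}\Big)\operatorname{sign}x$$
satisfies $0<u'<1$ in $I$, $(F'(u'))'=u-h$ and $u'(\pm1)=0$. By convexity it is the minimizer. Here $|Du|((0,1))>0=|Dh|((0,1))$, so (6) can fail when neither (i) nor (ii) holds.

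**Origin of the ideas.** Up to the factor $\lambda$, the primitive $z$ is the classical dual variable of the problem. For $n=1$ and $F=|\cdot|$, property (4) expresses the familiar fact that the taut string bends only where it touches its tube; see [O]. The dual problem also underlies the scalar proof in [BCNO]. Displacing a jump and taking a convex combination with the minimizer is a device of [V] and [CŁ]. Step 1 applies a version of this device to an arbitrary Borel piece of $Du$.
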